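\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\AMod}[1]{A\text{-}\Mod_{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Restriction as an \'etale extension: a direct proof]{A direct proof that restriction to a finite-index subgroup is an \'etale extension}
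\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer, Dell'Ambrogio and Sanders showed that restriction to a finite-index subgroup is a separable extension-of-scalars in equivariant stable homotopy theory, KK-theory and sheaf theory. We give a shorter proof, based on evaluation at the trivial coset. It does not use monads, the general projection formula, the Wirthm\"uller isomorphism or the universal property of KK-theory.
\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------------
\section{Introduction and main results}
%----------------------------------------------------------------------

Let $\cat C(G)$ be a tensor category of $G$-equivariant objects and let $H\le G$ be a subgroup. A ring object $A$ in $\cat C(G)$ has a category $\AMod{\cat C(G)}$ of left modules and a free-module functor $F_A=A\otimes-$. We say that \emph{restriction is extension-of-scalars along~$A$} if there is an equivalence
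\[
\Phi:\AMod{\cat C(G)}\overset{\sim}{\too}\cat C(H)
\qquad\text{with}\qquad \Phi\circ F_A\cong\Res^G_H .
\]
Balmer~\cite{Bal15} established this for linear representations when $H$ has finite index. Balmer, Dell'Ambrogio and Sanders~\cite{BDS15} then proved the three theorems below. This article gives a simpler proof of them, under the original hypotheses.

\begin{Thm}\label{thm:SH}
Suppose that $H$ is a closed finite-index subgroup of a compact Lie group~$G$. In the stable homotopy category $\SH(G)$ of genuine $G$-spectra, $A=\Sigma^\infty G/H_+$ is a commutative separable ring object, and restriction $\SH(G)\to\SH(H)$ is extension-of-scalars along~$A$.
\end{Thm}

\begin{Thm}\label{thm:KK}
Suppose that $H$ is a closed finite-index subgroup of a second countable locally compact Hausdorff group~$G$. In the Kasparov category $\KK(G)$, the algebra $A=\bbC(G/H)$ is a commutative separable ring object, and restriction $\KK(G)\to\KK(H)$ is extension-of-scalars along~$A$.
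\end{Thm}

\begin{Thm}\label{thm:D}
Suppose that $H$ is a finite-index subgroup of a discrete group~$G$ which acts on a ringed space~$S$. In the derived category $\Der(G;S)$ of equivariant $\cO_S$-modules, $A=\cO_S(G/H)$ is a commutative separable ring object, and restriction $\Der(G;S)\to\Der(H;S)$ is extension-of-scalars along~$A$.
\end{Thm}

The proofs occupy Sections~\ref{se:SH}, \ref{se:KK} and~\ref{se:D}. Write $o=H\in G/H$ for the trivial coset. Each time, $A$ has a ``basis'' $(e_\gamma)_{\gamma\in G/H}$ permuted by~$G$, and we use the maps
\begin{equation}\label{eq:maps}
\mu(e_\gamma\otimes e_{\gamma'})=\delta_{\gamma,\gamma'}\,e_\gamma,\qquad
\sigma(e_\gamma)=e_\gamma\otimes e_\gamma,\qquad
p(e_\gamma)=\delta_{\gamma,o}.
\end{equation}
The multiplication $\mu$, which is that of~\cite{BDS15}, and its section $\sigma$ are $G$-equivariant. The evaluation $p$ at the trivial coset is $H$-equivariant and multiplicative.

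One should picture an $A$-module as a family of objects indexed by $G/H$ and permuted by~$G$. The equivalence picks out the member indexed by~$o$. For representations of finite groups this picture is classical; see for instance~\cite[\S2]{KO02}. To make it work in a homotopy category, we show in Section~\ref{se:general} that two facts suffice:
\begin{enumerate}[(a)]
\item Evaluation at $o$ identifies $G$-morphisms $x\to A\otimes y$ with $H$-morphisms $x\to y$.
\item Every $H$-object is a retract of a restricted $G$-object.
\end{enumerate}

The proof in~\cite{BDS15} goes through the coinduction functor. It splits the counit naturally in order to get monadicity, proves the projection formula, checks that the projection map is a morphism of monads, and finally identifies the coinduced unit with~$A$. For spectra, the projection formula and the last identification rest on the Wirthm\"uller isomorphism. For C*-algebras, the argument reaches KK-theory by way of its universal property. Later treatments also start from the adjoints of restriction. Mathew, Naumann and Noel~\cite[Thm.\,5.32]{MNN17} prove an $\infty$-categorical version for spectra and all closed subgroups, using the Barr--Beck--Lurie theorem and the projection formula. Balmer and Dell'Ambrogio~\cite[Thm.\,2.4.1]{BD20} and Dell'Ambrogio~\cite{Del22} treat finite groups axiomatically, taking ambidexterity as an axiom. Sanders~\cite{San22} characterizes finite \'etale functors by means of Grothendieck--Neeman duality.

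Here we start from the ring~\eqref{eq:maps}, so there is nothing to identify afterwards. The comparison of monads is replaced by the one-line computation~\eqref{eq:functor}. The retractions in~(b) need not be natural, and they can be written down before passing to homotopy categories. Condition~(a) is what remains of the projection formula, and we prove it by hand: from one explicit homotopy for spectra, and from the definition of a Kasparov cycle for C*-algebras. Only for sheaves do we use coinduction.

The individual ingredients are known, and our contribution is the shorter route through them. The closest earlier argument is the proof of~\cite[Lem.\,2.10]{Bal15}, from which we take the idea of comparing two idempotent completions of a Kleisli category. The collapse map and the self-duality of $G/H_+$ in Section~\ref{se:SH} are classical~\cite{Wir74,LMS86}, and the Frobenius structure behind that duality is studied in~\cite{Del22,San22}. Induction of cycles is due to Kasparov~\cite[\S3]{Kas88}. The formulas for coinduced sheaves are those of~\cite{BDS15}.

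\smallbreak
Condition~(b) also explains the counterexample of~\cite[Thm.\,1.4]{BDS15}, which concerns a non-trivial finite subgroup of a connected group. In Section~\ref{se:counter} we obtain a slightly more general statement in a few lines.

\begin{Thm}\label{thm:counter}
Suppose that $H$ is a disconnected closed subgroup of a connected compact Lie group~$G$. Then $\Res^G_H:\SH(G)\to\SH(H)$ does not have a faithful right adjoint, and so it is not an extension-of-scalars.
\end{Thm}

%----------------------------------------------------------------------
\section{General approach}\label{se:general}
%----------------------------------------------------------------------

\subsection*{Separable rings}
Tensor categories are symmetric monoidal, with unit~$\unit$, and tensor functors are strong symmetric monoidal. We omit coherence isomorphisms and write $1$ for identity morphisms in tensor products. A ring object $(A,\mu,\iota)$, with unit $\iota:\unit\to A$, is \emph{separable} if there is a morphism $\sigma:A\to A\otimes A$ such that
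\begin{equation}\label{eq:sep}
\mu\sigma=\id\qquad\text{and}\qquad
(\mu\otimes1)(1\otimes\sigma)=\sigma\mu=(1\otimes\mu)(\sigma\otimes1).
\end{equation}
The next lemma is standard; compare~\cite[Prop.\,6.3]{BV07}.

\begin{Lem}\label{lem:free}
Every module over a separable ring object is a retract of a free module.
\end{Lem}

\begin{proof}
The action $\rho:A\otimes M\to M$ of a module $M$ is $A$-linear. Define $r=(1\otimes\rho)(\sigma\iota\otimes1):M\to A\otimes M$. Associativity of the action gives $\rho r=\rho(\mu\sigma\iota\otimes1)=\id$. By~\eqref{eq:sep}, both $r\rho$ and $(\mu\otimes1)(1\otimes r)$ equal $(1\otimes\rho)(\sigma\otimes1)$, so $r$ is $A$-linear.
\end{proof}

\subsection*{The criterion}
A category is \emph{idempotent-complete} if all its idempotents split. Every triangulated category with countable coproducts has this property~\cite[Prop.\,1.6.8]{Nee01}. This covers $\SH(G)$, $\KK(G)$ (by~\cite[Prop.\,2.1]{MN06}) and $\Der(G;S)$ (because coproducts of equivariant sheaves exist and are exact).

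\begin{Thm}\label{thm:general}
Let $F:\cat C\to\cat D$ be a tensor functor between idempotent-complete tensor categories. Let $A$ be a separable ring object in~$\cat C$ and let $p:FA\to\unit$ satisfy $p\circ F\mu=p\otimes p$. Suppose that:
\begin{enumerate}[\rm(a)]
\item For all $x,y\in\cat C$, the following map is bijective:
\[
\Phi:\cat C(x,A\otimes y)\too\cat D(Fx,Fy),\qquad f\longmapsto(p\otimes1)\circ Ff.
\]
\item Every object of $\cat D$ is a retract of $Fx$ for some $x\in\cat C$.
\end{enumerate}
Then there is an equivalence $\Phi:\AMod{\cat C}\to\cat D$ with $\Phi\circ F_A\cong F$.
\end{Thm}

\begin{proof}
Let $\cat K$ be the Kleisli category, that is, the category of free $A$-modules. Its objects are those of~$\cat C$, and a morphism from $x$ to $y$ is a map $f:x\to A\otimes y$ in~$\cat C$, standing for its $A$-linear extension $A\otimes x\to A\otimes y$. The composite of $f$ with $g:y\to A\otimes z$ is $g*f=(\mu\otimes1)(1\otimes g)f$. Since $p$ is multiplicative,
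\begin{equation}\label{eq:functor}
\Phi(g*f)=(p\otimes p\otimes1)(1\otimes Fg)\,Ff=\Phi(g)\,\Phi(f).
\end{equation}
A multiplicative bijection between monoids preserves the identity, so (a) gives $\Phi(\iota\otimes1)=\id$. Hence $x\mapsto Fx$ and $f\mapsto\Phi(f)$ define a fully faithful functor $\Phi:\cat K\to\cat D$. For $u:x\to y$ in $\cat C$ we have $\Phi((\iota\otimes1)u)=Fu$, which says that $\Phi\circ F_A=F$.

By~(b), the functor $\Phi$ exhibits $\cat D$ as the idempotent completion of~$\cat K$. The category $\AMod{\cat C}$ is idempotent-complete, as the image of an $A$-linear idempotent inherits an action. By Lemma~\ref{lem:free}, it too is the idempotent completion of~$\cat K$. Therefore $\Phi$ extends to an equivalence $\AMod{\cat C}\to\cat D$.
\end{proof}

In the next three sections $F=\Res^G_H$, and we leave $F$ out of the notation when the context shows that a map is only $H$-equivariant. A closed subgroup of finite index is open, so $G/H$ is always finite and discrete.

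%----------------------------------------------------------------------
\section{Equivariant stable homotopy theory}\label{se:SH}
%----------------------------------------------------------------------

We model the category $\SH(G)$ of~\cite{LMS86} by orthogonal $G$-spectra~\cite[Ch.\,III--V]{MM02}. These may be regarded as orthogonal spectra with a continuous $G$-action. Restricting the action preserves stable equivalences, cofibrant objects and fibrant objects~\cite[\S\S V.1--V.2]{MM02}. The functor $\Sigma^\infty$, which we suppress, preserves smash products of based $G$-CW-complexes, and representation spheres $S^V$ are invertible in $\SH(G)$.

Let $A=G/H_+$. With $0$ read as the base point, \eqref{eq:maps} defines maps of based spaces $\mu$, $\sigma$ and $p:A\to S^0$. Already on spaces, $\mu$ is associative and commutative, \eqref{eq:sep} holds, and $p\mu=p\wedge p$. Only the unit requires stabilization.

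\begin{Lem}\label{lem:unit}
The multiplication $\mu$ has a unit $\iota:S^0\to A$ in $\SH(G)$.
\end{Lem}

\begin{proof}
Let $V$ be the real representation with orthonormal basis $G/H$. For $t\in[0,1]$ and $\gamma\in G/H$, define a based map $c_{t,\gamma}:S^V\to S^V$ by
\[
c_{t,\gamma}(v)=\frac{v-t\gamma}{1-2t\,\|v-t\gamma\|}\quad\text{if }\ 2t\,\|v-t\gamma\|<1,
\qquad c_{t,\gamma}(v)=\infty\quad\text{otherwise}.
\]
This is continuous in $(t,v)$; at $v=\infty$ use $\|c_{t,\gamma}(v)\|\ge\|v\|-1$. Moreover $c_{0,\gamma}=\id$ and $c_{t,g\gamma}(gv)=g\,c_{t,\gamma}(v)$. The map $c_{1,\gamma}$ takes the value $\infty$ outside the ball of radius $1/2$ about~$\gamma$, and these balls are disjoint. So the $c_{1,\gamma}$ are the components of a $G$-map $\tau:S^V\to A\wedge S^V=\bigvee_\gamma S^V$.

As $S^V$ is invertible, $\tau=\iota\wedge S^V$ for a unique $\iota:S^0\to A$ in $\SH(G)$. The self-map $(\mu\wedge1)(1\wedge\tau)$ of $A\wedge S^V$ sends $(\gamma,v)$ to $(\gamma,c_{1,\gamma}(v))$. Thus $(\gamma,c_{t,\gamma}(v))$ is a $G$-homotopy from the identity to this map. Cancelling $S^V$ gives $\mu(1\wedge\iota)=\id$, and commutativity gives the other unit law.
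\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SH}]
We now know that $A$ is a commutative separable ring object. Let us check the conditions of Theorem~\ref{thm:general}.

(a) Let $\epsilon:A\to S^0$ send all of $G/H$ to the non-base point, and put $\beta=\epsilon\mu$. We have $(\epsilon\wedge1)\sigma=\id=(1\wedge\epsilon)\sigma$, so~\eqref{eq:sep} gives
\begin{align*}
(\beta\wedge1)(1\wedge\sigma\iota)&=(\epsilon\wedge1)\,\sigma\mu\,(1\wedge\iota)=\id,\\
(1\wedge\beta)(\sigma\iota\wedge1)&=(1\wedge\epsilon)\,\sigma\mu\,(\iota\wedge1)=\id.
\end{align*}
Hence $\beta$ and $\sigma\iota$ make $A$ self-dual, and $f\mapsto(\beta\wedge1)(1\wedge f)$ is a bijection $[X,A\wedge Y]^G\to[A\wedge X,Y]^G$ for all $G$-spectra $X$ and~$Y$.

Let $j:S^0\to A$ be the inclusion of~$o$. Precomposition with $j\wedge1$ is a bijection $[A\wedge X,Y]^G\to[X,Y]^H$. Indeed, we may take $X$ cofibrant and $Y$ fibrant, so that both sides consist of homotopy classes of actual maps. A $G$-map or $G$-homotopy on $\bigvee_{G/H}X$ is the same thing as an $H$-map or $H$-homotopy on the summand indexed by~$o$. Finally $\beta(j\wedge1)=p$ on spaces, so the composite of our two bijections is $f\mapsto(p\wedge1)f$.

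(b) The inclusion $H_+\to G_+$ has a retraction which sends $G\smallsetminus H$ to the base point. Both maps are continuous and equivariant for the left and right actions of~$H$. Thus any $H$-spectrum $Z=H_+\wedge_HZ$ is a retract of the restriction of $G_+\wedge_HZ$. This holds for orthogonal $H$-spectra, hence also in $\SH(H)$.
\end{proof}

%----------------------------------------------------------------------
\section{Equivariant KK-theory}\label{se:KK}
%----------------------------------------------------------------------

The objects of $\KK(G)$ are the $G$-algebras, meaning separable C*-algebras with a continuous $G$-action, and $\otimes$ is the minimal tensor product; see~\cite{Kas88,MN06}. Let $A=\bbC(G/H)$ be the commutative C*-algebra with minimal projections~$e_\gamma$. The maps~\eqref{eq:maps} and the unit $\iota(1)=\sum_\gamma e_\gamma$ are $*$-homomorphisms. As such they satisfy the axioms of a commutative separable ring and $p\mu=p\otimes p$. The same then holds in KK-theory.

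We recall the definition of the morphisms~\cite[\S2]{Kas88}. A \emph{$G$-cycle} $(E,\varphi,T)$ for a pair $(B,C)$ of $G$-algebras consists of a countably generated graded Hilbert $C$-module $E$ with a compatible continuous $G$-action, an even equivariant representation $\varphi$ of $B$ on~$E$, and an odd adjointable operator~$T$, subject to the following conditions. Call an operator \emph{locally compact} if its products with every $\varphi(b)$, on either side, are compact. One requires that each $[T,\varphi(b)]$ be compact, that $T^2-1$, $T-T^*$ and each $gTg^{-1}-T$ be locally compact, and that $g\mapsto gTg^{-1}$ be norm-continuous. The group $KK^G(B,C)$ consists of cycles modulo homotopy, a homotopy being a cycle for $(B,C[0,1])$. Two cycles with the same $(E,\varphi)$ whose operators differ by a locally compact one are homotopic, along the straight line.

\begin{Cons}\label{cons:Ind}
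Let $H$ act continuously and isometrically on a Banach space~$E$. For $\gamma\in G/H$, let $E_\gamma=\gamma\times_HE$ be the space of symbols $[g,\xi]$ with $g\in\gamma$ and $\xi\in E$, where $[gh,\xi]=[g,h\xi]$ for $h\in H$. Each $g\in\gamma$ identifies $E_\gamma$ with~$E$, and $E_o=E$. Let $G$ act on
\[
\Ind E=\bigoplus_{\gamma\in G/H}E_\gamma
\]
by $k[g,\xi]=[kg,\xi]$. This action is continuous because the open subgroup $gHg^{-1}$ acts continuously on~$E_{gH}$.
\end{Cons}

The next lemma is a case of the well-known Frobenius reciprocity in KK-theory; see~\cite[\S3]{MN06}. For a finite index it can be read off from the definition.

\begin{Lem}\label{lem:KK}
For all $G$-algebras $B$ and $C$, the map
\[
KK^G(B,A\otimes C)\too KK^H(B,C),\qquad f\longmapsto(p\otimes1)\circ\Res^G_Hf,
\]
is bijective.
\end{Lem}

\begin{proof}
A Hilbert module $E'$ over $A\otimes C=\bigoplus_\gamma C$ is the sum of the Hilbert $C$-modules $E'e_\gamma$. Adjointable operators preserve these summands and $G$ permutes them. The map in the statement sends a $G$-cycle to its \emph{fibre}, the $H$-cycle obtained by restricting it to $E'e_o$.

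We construct an inverse. Fix representatives $R\subseteq G$ for $G/H$ with $1\in R$. Given an $H$-cycle $(E,\varphi,T)$, make each $E_\gamma$ a graded Hilbert $C$-module with a representation of~$B$ by
\begin{gather*}
[g,\xi]\,c=[g,\xi\,(g^{-1}c)],\qquad
\langle[g,\xi],[g,\xi']\rangle=g\langle\xi,\xi'\rangle,\\
\hat\varphi(b)[g,\xi]=[g,\varphi(g^{-1}b)\xi].
\end{gather*}
Then $\Ind E$ is an equivariant Hilbert $A\otimes C$-module and $\hat\varphi$ is equivariant. Put $\hat T[r,\xi]=[r,T\xi]$ for $r\in R$. The cycle conditions that do not mention the group hold on each summand, by transport from~$E$. For $k\in G$ and $r\in R$, write $k^{-1}r=r'h^{-1}$ with $r'\in R$ and $h\in H$. Then
\[
k\hat Tk^{-1}[r,\xi]=[r,hTh^{-1}\xi].
\]
So $k\hat Tk^{-1}-\hat T$ is locally compact. It is norm-continuous in~$k$, because $r'$ is locally constant in $k$ and hence $h$ is continuous in~$k$. Thus $(\Ind E,\hat\varphi,\hat T)$ is a $G$-cycle with fibre $(E,\varphi,T)$. Applied to $C[0,1]$, the construction takes homotopies to homotopies, so it gives a right inverse to our map.

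Conversely, let $(E',\varphi',T')$ be a $G$-cycle with fibre $(E,\varphi,T)$. The equivariant unitary $\Ind E\to E'$, $[g,\xi]\mapsto g\xi$, carries $\hat\varphi$ to~$\varphi'$. On the summand indexed by $rH$, it carries $\hat T$ to $rT'r^{-1}$, which differs from $T'$ by a locally compact operator. The two $G$-cycles are therefore homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KK}]
Condition~(a) of Theorem~\ref{thm:general} is Lemma~\ref{lem:KK}. For~(b), let $B$ be an $H$-algebra. Then $\Ind B$ is a $G$-algebra under summandwise operations. The inclusion of $B=B_o$ and the projection onto it are $H$-equivariant $*$-homomorphisms, and they exhibit $B$ as a retract of $\Res^G_H\Ind B$.
\end{proof}

%----------------------------------------------------------------------
\section{Equivariant derived categories}\label{se:D}
%----------------------------------------------------------------------

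An equivariant sheaf is an $\cO_S$-module $M$ with maps $M(V)\to M(gV)$, $m\mapsto gm$, for $g\in G$ and $V\subseteq S$ open. These maps are semilinear, commute with passing to smaller open sets, and satisfy $1m=m$ and $(gg')m=g(g'm)$. Such sheaves form an abelian category $\Shv(G;S)$, whose derived category is $\Der(G;S)$.

Let $A=\bigoplus_\gamma\cO_S\,e_\gamma$ with $g\,e_\gamma=e_{g\gamma}$. The maps~\eqref{eq:maps} and the unit $\iota(1)=\sum_\gamma e_\gamma$ make $A$ a commutative separable ring in $\Shv(G;S)$, with $p\mu=p\otimes p$. Since $A$ is free over~$\cO_S$, the derived tensor product with $A$ is the termwise one. So all of this remains true in the derived categories.

\begin{Cons}\label{cons:U}
For $N\in\Shv(H;S)$, define $UN\in\Shv(G;S)$ by
\[
(UN)(V)=\Big\{\,n\in\prod_{t\in G}N(tV)\ \Big|\ n_{ht}=h\,n_t\text{ for all }h\in H,\ t\in G\,\Big\},
\]
with $(an)_t=(ta)\,n_t$ for $a\in\cO_S(V)$ and $(gn)_t=n_{tg}$ for $g\in G$. A section is freely determined by its components at a finite set of representatives for $H\backslash G$, so the functor $U$ is exact. The map $\ev:UN\to N$, $n\mapsto n_1$, is $H$-equivariant.
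\end{Cons}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We verify the conditions of Theorem~\ref{thm:general}.

(a) For a $G$-equivariant sheaf~$M$, every $H$-map $f:M\to N$ equals $\ev\circ\tilde f$ for exactly one $G$-map $\tilde f:M\to UN$, namely $\tilde f(m)=(f(tm))_t$. So $U$ is right adjoint to restriction, with counit~$\ev$. Both functors are exact, hence the adjunction passes termwise to derived categories. The natural $G$-map
\[
\theta:A\otimes M\too UM,\qquad \sum_\gamma e_\gamma\otimes m_\gamma\longmapsto(t\,m_{t^{-1}H})_{t\in G},
\]
is an isomorphism, with inverse given by $m_{gH}=g\,n_{g^{-1}}$, and $\ev\circ\,\theta=p\otimes1$. For complexes $X$ and $Y$, the map in~(a) is thus the composite of bijections
\[
\Der(G;S)(X,A\otimes Y)\cong\Der(G;S)(X,UY)\cong\Der(H;S)(X,Y).
\]

(b) Send a section $m$ of $N$ to the family with components $tm$ for $t\in H$ and $0$ for $t\notin H$. This is an $H$-equivariant section of $\ev$, which commutes with morphisms of sheaves. Applied termwise, it makes any complex $N$ a retract of $\Res^G_HUN$.
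\end{proof}

%----------------------------------------------------------------------
\section{Counterexamples}\label{se:counter}
%----------------------------------------------------------------------

In the situation of Theorem~\ref{thm:counter}, condition~(b) fails.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Taking $\pi_0$ of the underlying non-equivariant spectrum defines a functor from $\SH(H)$ to $\mathbb ZH$-modules. On the restriction of a $G$-spectrum, $H$ acts trivially on this group, since a path in $G$ from $1$ to $h$ gives a homotopy from the identity to the action of~$h$. The same is then true of any retract. On the other hand, the value at $Z=\Sigma^\infty H_+$ is $\mathbb Z[\pi_0H]$ with the translation action, which is non-trivial. So $Z$ is not a retract of a restricted $G$-spectrum.

If restriction had a faithful right adjoint~$U$, the counit $\Res^G_HUZ\to Z$ would be an epimorphism. Epimorphisms in a triangulated category split, so this is impossible. Finally, every extension-of-scalars has a faithful right adjoint, namely the forgetful functor.
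\end{proof}

\end{document}
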